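\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\rp}{\mathrm{p}}
\newcommand{\rs}{\mathrm{s}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{General solution of a discrete Davey--Stewartson system:
higher symmetries and resolution into dromions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Cauchy problem for the space-discrete Davey--Stewartson
system of Tsuchida and Dimakis, for square-summable data of any size and
bounded, time-dependent boundary values of the auxiliary fields.
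An explicit change of variables, bi-Lipschitz on sets of bounded mass,
turns the system into a linear one. It also gives four discrete-time
systems that generate four infinite families of commuting symmetries,
which proves a conjecture of those authors. For static short-range
boundary values, every solution splits at large times into an exact
multidromion, two guided waves and radiation, with a remainder that
tends to zero in $\ell^2$. When there are no bound states, the map from
initial data to radiation is a bijection onto $\ell^2$.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

The inverse scattering method does two things for an integrable equation.
It produces solitons, and it explains how a general solution breaks up
into solitons and radiation. In $2+1$ dimensions the second task is much
harder than the first. A standard example is the Davey--Stewartson (DS)
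system~\cite{DS}, whose DS~I version has exponentially localized solutions
called dromions~\cite{BLMP,FS}. Nizhnik and Pochinaiko~\cite{NP} integrated
it by inverse scattering. Fokas and Santini~\cite{FS} found that the
boundary values of the auxiliary fields act as potentials in the linear
evolution of the scattering data, and that bound states of these
potentials give rise to dromions at large times. The Cauchy problem was
studied further in~\cite{FSu,Ni}, and the decay of small solutions
in~\cite{Ki}.

Much less is known on the lattice. Gegenhasi, Hu and Levi~\cite{GHL}
(also see~\cite{GHLT}) found a system with two discrete spatial variables,
but left the complex conjugation reduction open. Tsuchida and
Dimakis~\cite{TD} extended the Ablowitz--Ladik lattice~\cite{AL} to $2+1$
dimensions and derived from it the first discrete DS system that admits
this reduction. With the unshifted subscripts $(n,m)$ omitted, it reads
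\begin{subequations}
\label{DS}
\begin{align}
&\partial_t u=\frac{af u_{n,m+1}-dg u_{n+1,m}}{w}
+(1-uv)(c\check f u_{n,m-1}-b\check g u_{n-1,m})
-\frac{\alpha-\beta-\mu+\nu}{2}\,u, \label{DSa}\\
&wf=w_{n,m+1}f_{n+1,m},\qquad wg=w_{n+1,m}g_{n,m+1}, \label{DSb}\\
&\Delta_n\alpha=\Delta_m\mu,\qquad \Delta_m\beta=\Delta_n\nu. \label{DSc}
\end{align}
\end{subequations}
Here, $\Delta_n$ and $\Delta_m$ are forward differences,
$c=-a^*$ and $d=-b^*$ are constants, $v=\sigma u^*$ with $\sigma=\pm1$, and
\begin{gather*}
w=(1-uv)^{-1/2},\qquad \check f=w_{n,m-1}f_{n,m-1},\qquad
\check g=w_{n-1,m}g_{n-1,m},\\
\mu=\check f\,(auv_{n,m-1}+cu_{n,m-1}v),\qquad
\nu=\check g\,(bu_{n-1,m}v+duv_{n-1,m}).
\end{gather*}
As in~\cite{TD}, the auxiliary fields are fixed at $-\infty$:
\begin{equation}
\label{bc}
\lim_{n\to-\infty}(f,\alpha)=(f^-_m,\alpha^-_m),\qquad
\lim_{m\to-\infty}(g,\beta)=(g^-_n,\beta^-_n).
\end{equation}
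We take $f^-,g^-$ real and $\alpha^-,\beta^-$ purely imaginary, each being
a continuous function of $t$ with values in $\ell^\infty(\mathbb Z)$.
The values $f^-=g^-=1$, $\alpha^-=\beta^-=0$ are called trivial.
The phase space and the mass are
\[
\cU=\{u\in\ell^2(\mathbb Z^2):\ \sigma|u_{n,m}|^2<1\text{ for all }n,m\},
\qquad \mass(u)=-\sigma\sum_{n,m}\log(1-\sigma|u_{n,m}|^2).
\]

The earlier results that we know of concern special solutions. Solitons
and multidromions of (\ref{DS}) are given in~\cite{TD}, and
Zakharov~\cite{Za} constructed theta-function solutions of a related
hierarchy. The later discretizations in~\cite{Ts1,Ts2} keep one spatial
variable continuous. It was conjectured in~\cite{TD} that (\ref{DS}) and
the underlying Ablowitz--Ladik lattice have four infinite sets of higher
symmetries, each generated by one discrete-time system.

Our aim is to pass from special solutions to {\it all} solutions in $\cU$,
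with no smallness assumption. There are four results, labeled (I)--(IV)
below. Result (I) is an explicit linearization of (\ref{DS}), which gives
global existence and stability uniformly in time. Result (II) proves the
conjecture. Result (III) is the resolution of every solution into a
multidromion, guided waves and radiation, and result (IV) is asymptotic
completeness.

Several ingredients are borrowed. We construct wavefunctions in the spirit
of the dressing method~\cite{ZS}, and boundary values enter as
in~\cite{NP,FS}. For finite matrices and $\sigma=1$, our change of variables
is the known parametrization of contractions by Schur
parameters~\cite{Co,Tse}. The discrete-time systems come from Miwa
shifts~\cite{Mi}, as in the $(1+1)$-dimensional case~\cite{Ve}.

The plan is the following. In section~2, we linearize (\ref{DS}) and solve
the Cauchy problem. In section~3, we construct the symmetries and relate
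the real reduction to Zakharov's hierarchy. In section~4, we determine
the behavior at large times. Section~5 collects some final comments.

\section{Linearization based on wavefunctions}

We identify $\ell^2=\ell^2(\mathbb Z^2)$ with the Hilbert--Schmidt operators
on $\ell^2(\mathbb Z)$ and write $\|\cdot\|_2$ for its norm. The symbol
$\|\cdot\|$ denotes the norm of a vector or the operator norm.

\subsection{Construction of the wavefunctions}
\label{s21}

Let $e_j$ and $e'_k$ be the standard bases of the two summands of
$\ell^2(\mathbb Z)\oplus\ell^2(\mathbb Z)$, and let $z[j]$ and $z[k']$ be the
corresponding components of a vector $z$. Let $P_n$ project onto the
indices less than $n$, and put $\Pi_{n,m}=P_n\oplus P_m$.
We start from a bounded operator $M=1+K$ such that
\begin{equation}
\label{pos}
\re M:=\tfrac12(M+M^\dagger)\ge\delta,\qquad 0<\delta\le1.
\end{equation}
Then $\re(1+Z^\dagger KZ)\ge\delta$ for every contraction $Z$.
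Thus, for any operator $0\le\Pi\le1$, we can define
\begin{equation}
\label{Gam}
\cB(\Pi)=\Pi^{1/2}(1+\Pi^{1/2}K\Pi^{1/2})^{-1}\Pi^{1/2},\qquad
\Gamma(\Pi)=K(1+\Pi K)^{-1}=K-K\cB K.
\end{equation}
For two such operators $K$ and $\widetilde K$, we have
\begin{equation}
\label{res}
\|\cB\|\le\delta^{-1},\qquad
\cB-\widetilde\cB=-\cB(K-\widetilde K)\widetilde\cB .
\end{equation}
Choosing $Z=(\Pi^{1/2},z)$ and taking a Schur complement, we also find
\begin{equation}
\label{low}
\re\,(1+z^\dagger\Gamma(\Pi)z)\ge\delta\qquad\text{if }\ \Pi+zz^\dagger\le1.
\end{equation}

Now set $\Pi=\Pi_{n,m}$ and define the lattice functions
\begin{gather*}
\rho=1+e_n^\dagger\Gamma e_n,\qquad \kappa=1+e_m'^\dagger\Gamma e'_m,\qquad
\gamma=e_n^\dagger\Gamma e'_m,\qquad \gamma'=e_m'^\dagger\Gamma e_n,\\
q=\gamma/\rho,\qquad r=\gamma'/\kappa,\qquad
\psi=(1+\Pi K)^{-1}e'_m,\qquad \phi=-(1+\Pi K)^{-1}e_n .
\end{gather*}
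The vectors $\psi$ and $\phi$ satisfy
\begin{gather*}
(1-\Pi)\psi=e'_m,\qquad (1-\Pi)\phi=-e_n,\qquad \Pi M\psi=\Pi M\phi=0,\\
(M\psi)[n]=\gamma,\quad (M\psi)[m']=\kappa,\quad
(M\phi)[n]=-\rho,\quad (M\phi)[m']=-\gamma'.
\end{gather*}
Because $\Pi M\Pi$ is invertible on $\Ran\Pi$,
{\it a vector $z$ is determined by $(1-\Pi)z$ and $\Pi Mz$}.
We call this the comparison principle. Applied at $(n+1,m)$ and at
$(n,m+1)$, it gives the linear problem of~\cite{TD},
\begin{equation}
\label{lax}
\psi_{n+1,m}=\psi+q\phi,\qquad \phi_{n,m+1}=\phi+r\psi .
\end{equation}
Multiplying by $M$ and reading off components, we obtain
\begin{equation}
\label{rk}
\kappa_{n+1,m}=(1-qr)\kappa,\qquad \rho_{n,m+1}=(1-qr)\rho .
\end{equation}
With $\zeta:=\psi[(m-1)']$, the components of (\ref{lax}) itself are
\begin{equation}
\label{comp}
\begin{gathered}
\psi_{n+1,m}[n]=-q,\qquad \phi_{n,m+1}[m']=r,\\
\Delta_n\zeta=qr_{n,m-1},\qquad \phi_{n,m+1}[(m-1)']=r_{n,m-1}+r\zeta .
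\end{gathered}
\end{equation}
Exchanging the two summands interchanges $n\leftrightarrow m$,
$q\leftrightarrow r$, $\rho\leftrightarrow\kappa$ and
$\psi\leftrightarrow-\phi$. Thus, every formula has a mirror image.

\subsection{Time evolution}
\label{s22}

Put $a_m=af_m^-$, $c_m=cf_m^-$, $b_n=bg_n^-$ and $d_n=dg_n^-$.
We define two skew-adjoint tridiagonal operators by
\begin{equation}
\label{J}
Je_n=-b_ne_{n+1}+\tfrac12\beta_n^-e_n-d_{n-1}e_{n-1},\qquad
J'e'_m=-a_me'_{m+1}+\tfrac12\alpha^-_me'_m-c_{m-1}e'_{m-1}.
\end{equation}
Let $U(t)$ and $U'(t)$ be their unitary propagators, so that
$\partial_tU=JU$ and $U(0)=1$. With $\cJ=J\oplus J'$, we let $M$ evolve by
\begin{equation}
\label{Mt}
\partial_tM=[\cJ,M].
\end{equation}
This is a unitary conjugation, so it preserves (\ref{pos}).

Write $\nabla=\partial_t-\cJ$. Differentiating the conditions that
characterize $\psi$, we get
\begin{align*}
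(1-\Pi)\nabla\psi&=-(1-\Pi)\cJ\psi
=a_me'_{m+1}+(a_{m-1}\zeta-\tfrac12\alpha^-_m)e'_m-b_{n-1}q_{n-1,m}e_n,\\
\Pi M\nabla\psi&=-\Pi\cJ M\psi=c_{m-1}\kappa e'_{m-1}+d_{n-1}\gamma e_{n-1}.
\end{align*}
The comparison principle therefore gives
\begin{equation}
\label{psit}
\nabla\psi=a_m\psi_{n,m+1}+A\psi+\frac{c_{m-1}\kappa}{\kappa_{n,m-1}}\psi_{n,m-1}
+b_{n-1}q_{n-1,m}\phi-\frac{d_{n-1}\rho}{\rho_{n-1,m}}\,q\phi_{n-1,m},
\end{equation}
where $A=-\frac12\alpha_m^-+a_{m-1}\zeta-a_m\zeta_{n,m+1}$.
The mirror formula, with $a\leftrightarrow b$ and $c\leftrightarrow d$, gives
$\nabla\phi$. We denote the coefficient of $\phi$ in it by $B$.

To impose the reduction, assume that $\Theta K$ is Hermitian, where
$\Theta=\sigma\oplus1$. The Hermitian form
$\langle y,z\rangle=y^\dagger\Theta Mz$ satisfies
$\partial_t\langle y,z\rangle=\langle\nabla y,z\rangle+\langle y,\nabla z\rangle$.
We have $\langle\psi,\psi\rangle=\kappa$, $\langle\phi,\phi\rangle=\sigma\rho$,
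$\langle\phi,\psi\rangle=-\sigma\gamma$ and $\langle\psi,\phi\rangle=-\gamma'$.
Hence $\gamma'=\sigma\gamma^*$, and $\rho,\kappa\ge\delta$ by (\ref{low}).
We set
\begin{equation}
\label{fields}
\begin{gathered}
u=\frac{\gamma}{\sqrt{\rho\kappa}},\qquad
f=f_m^-\sqrt{\frac{\kappa_{n,m+1}}{\kappa}},\qquad
g=g_n^-\sqrt{\frac{\rho_{n+1,m}}{\rho}},\\
\alpha=A^*-A,\qquad \beta=B^*-B.
\end{gathered}
\end{equation}
Then $uv=qr$, and (\ref{rk}) gives both $uv<1$ and (\ref{DSb}). Moreover,
\[
\alpha=\alpha_m^-+\Delta_m(a_{m-1}\zeta+c_{m-1}\zeta^*),\qquad
a_{m-1}\Delta_n\zeta=a_{m-1}qr_{n,m-1}=a\check fuv_{n,m-1}.
\]
These relations and their mirror images give (\ref{DSc}).

It remains to check (\ref{DSa}). For $\Psi=\psi/\sqrt\kappa$ and
$\Phi=\phi/\sqrt\rho$, the linear system becomes
\begin{gather*}
\Psi_{n+1,m}=w(\Psi+u\Phi),\qquad \Phi_{n,m+1}=w(\Phi+v\Psi),\\
\nabla\Psi=af\Psi_{n,m+1}+\widetilde A\Psi+cf_{n,m-1}\Psi_{n,m-1}
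+b\check gu_{n-1,m}\Phi-dg_{n-1,m}u\Phi_{n-1,m},\\
\nabla\Phi=bg\Phi_{n+1,m}+\widetilde B\Phi+dg_{n-1,m}\Phi_{n-1,m}
+a\check fv_{n,m-1}\Psi-cf_{n,m-1}v\Psi_{n,m-1},
\end{gather*}
with $\widetilde A=A-\frac12\partial_t\log\kappa$ and
$\widetilde B=B-\frac12\partial_t\log\rho$.
Both $\Psi$ and $\Phi$ are orthogonal, in our form, to $\Ran\Pi_{n,m}$, which
contains $\Psi_{n,m-1}$ and $\Phi_{n-1,m}$. Together with the first line,
this yields
\[
\langle\Phi,\Psi\rangle=-\sigma u,\qquad
\langle\Phi,\Psi_{n,m+1}\rangle=-\frac{\sigma u_{n,m+1}}{w},\qquad
\langle\Phi_{n+1,m},\Psi\rangle=-\frac{\sigma u_{n+1,m}}{w}.
\]
The conditions $\re\langle\Psi,\nabla\Psi\rangle=\re\langle\Phi,\nabla\Phi\rangle=0$
fix the real parts of $\widetilde A$ and $\widetilde B$, and (\ref{fields})
fixes their imaginary parts. The result is
\begin{equation}
\label{AB}
\widetilde A=b\check gu_{n-1,m}v-\tfrac12(\nu+\alpha),\qquad
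\widetilde B^*=-c\check fu_{n,m-1}v+\tfrac12(\mu+\beta).
\end{equation}
Differentiating $u=-\sigma\langle\Phi,\Psi\rangle$, we find
\[
\partial_tu=\frac{afu_{n,m+1}-dgu_{n+1,m}}{w}+c\check fu_{n,m-1}
-b\check gu_{n-1,m}+(\widetilde A+\widetilde B^*)u,
\]
which is (\ref{DSa}) by (\ref{AB}). Thus, {\it every solution of (\ref{Mt})
that satisfies (\ref{pos}) and has $\Theta K$ Hermitian gives a solution of
(\ref{DS})}.

\subsection{The change of dependent variables}
\label{s23}

We now choose
\begin{equation}
\label{KS}
K=\begin{pmatrix}0&S\\ \sigma S^\dagger&0\end{pmatrix},\qquad
S\in\cS:=\{S\in\ell^2:\ \sigma\|S\|^2<1\},
\end{equation}
and put $\mass(S)=-\sigma\log\det(1-\sigma S^\dagger S)$.
If $\mass(S)\le L$, then $\|S\|_2^2\le e^L-1$, and (\ref{pos}) holds with
$\delta=e^{-L}/2$. The set $\{\mass\le L\}$ is closed in $\ell^2$.
In the rest of this section, $C$ denotes constants that depend only on $L$.

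Formula (\ref{Gam}) reads
\begin{equation}
\label{tri}
\gamma=S_{n,m}-e_n^\dagger K\cB Ke'_m,\qquad
\rho=1-e_n^\dagger K\cB Ke_n,\qquad
\kappa=1-e_m'^\dagger K\cB Ke'_m .
\end{equation}
Here, $\cB=\Pi\cB\Pi$ depends only on $P_nSP_m$. The vectors $\Pi Ke_n$ and
$\Pi Ke'_m$ involve only $(S_{n,k})_{k<m}$ and $(S_{j,m})_{j<n}$, respectively.
In particular, $\kappa\to1$ and $\zeta\to0$ as $n\to-\infty$. With the mirror
statement, this shows that the fields (\ref{fields}) satisfy (\ref{bc}).

Introduce the tau function $F_{n,m}=\det(1-\sigma P_mS^\dagger P_nS)$.
Schur's determinant formula gives $\rho=F_{n+1,m}/F$ and $\kappa=F_{n,m+1}/F$,
first for finitely supported $S$ and then by continuity. Thus, our change of
variables $u=\cN(S)$ is
\begin{equation}
\label{N}
u_{n,m}=\frac{F_{n,m}}{\sqrt{F_{n+1,m}F_{n,m+1}}}
\left[S\,(1-\sigma P_mS^\dagger P_nS)^{-1}\right]_{n,m}.
\end{equation}
Since $F\to1$ as $n$ or $m$ tends to $-\infty$, (\ref{rk}) implies
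\begin{equation}
\label{planch}
F_{n,m}=\prod_{j<n,\;k<m}(1-\sigma|u_{j,k}|^2),\qquad \mass(u)=\mass(S).
\end{equation}
In particular, $u\in\cU$.

Next, we compare $S$ and $\widetilde S$ of mass at most $L$. Put
$D=S-\widetilde S$. Let $x_n$ be the sum of the norms of the $n$th rows of
$S$ and $\widetilde S$, and define $y_m$ in the same way from the columns.
Then $\sum x_n^2+\sum y_m^2\le C$, and $|\widetilde u|\le C\min(x_n,y_m)$ by
(\ref{Gam}). We insert (\ref{tri}) in the identity
\[
\sqrt{\rho\kappa}\,(u-\widetilde u)=\gamma-\widetilde\gamma
+\bigl(\sqrt{\widetilde\rho\,\widetilde\kappa}-\sqrt{\rho\kappa}\bigr)\widetilde u .
\]
Using (\ref{res}) and $\delta\le\rho,\kappa\le C$, we obtain
\begin{equation}
\label{diff}
\bigl|\sqrt{\rho\kappa}\,(u-\widetilde u)-D_{n,m}\bigr|\le C\,Q_{n,m},
\end{equation}
where
\[
Q_{n,m}=y_m\Bigl(\sum_{k<m}|D_{n,k}|^2\Bigr)^{1/2}
+x_n\Bigl(\sum_{j<n}|D_{j,m}|^2\Bigr)^{1/2}
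+x_ny_m\|P_nDP_m\|_2 .
\]
As $\|Q\|_2\le C\|D\|_2$, the map $\cN$ is Lipschitz on $\{\mass\le L\}$.

For the reverse inequality, take $\lambda>0$ and use the weighted norm
\[
\|D\|_\omega^2=\sum_{n,m}\omega_n\omega'_m|D_{n,m}|^2,\qquad
\omega_n=\prod_{j\le n}\frac1{1+\lambda x_j^2},\qquad
\omega'_m=\prod_{k\le m}\frac1{1+\lambda y_k^2}.
\]
Because $\lambda x_n^2\omega_n=\omega_{n-1}-\omega_n$, we have
$\sum_{n>j}x_n^2\omega_n\le\omega_j/\lambda$, and similarly for $\omega'$.
Hence $\|Q\|_\omega\le(2\lambda^{-1/2}+\lambda^{-1})\|D\|_\omega$.
For a large $\lambda$ depending only on $L$, (\ref{diff}) gives
$\|D\|_\omega\le C\|u-\widetilde u\|_\omega$. The weights lie between
$e^{-C\lambda}$ and $1$, so
\begin{equation}
\label{bilip}
C^{-1}\|S-\widetilde S\|_2\le\|\cN(S)-\cN(\widetilde S)\|_2
\le C\|S-\widetilde S\|_2 .
\end{equation}

Finally, we show that $\cN$ maps $\cS$ onto $\cU$. Suppose first that $u$ is
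supported in a finite square. Set $S=0$ outside it, and run through its sites
in lexicographic order. At each site, (\ref{tri}) and
$\gamma=\sqrt{\rho\kappa}\,u$ determine $S_{n,m}$ from the entries already
found. For $\sigma=1$, we must check that the compression of $M$ to
$\Ran\Pi_{n+1,m+1}$ stays positive definite. Its Schur complement over
$\Ran\Pi_{n,m}$ is
$\left(\begin{smallmatrix}\rho&\gamma\\ \gamma^*&\kappa\end{smallmatrix}\right)$.
This is positive definite, since $\rho,\kappa>0$ by the earlier steps and
$|u|<1$. Outside the square, (\ref{tri}) gives $\gamma=0$, so $\cN(S)=u$.
For a general $u\in\cU$, the truncations to growing squares have mass at most
$\mass(u)$. By (\ref{planch}) and (\ref{bilip}), their preimages converge to
some $S\in\cS$, and $\cN(S)=u$.

\subsection{Solution of the Cauchy problem}

Relations (\ref{DSb}), (\ref{DSc}) and (\ref{bc}) give
\[
f=f_m^-\prod_{j<n}\frac{w_{j,m}}{w_{j,m+1}},\qquad
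\alpha=\alpha_m^-+\sum_{j<n}\Delta_m\mu_{j,m},
\]
and the mirror formulas. These are locally Lipschitz maps from $\cU$ to
$\ell^\infty(\mathbb Z^2)$. Thus, (\ref{DS}) is an ordinary differential
equation on the open set $\cU\subset\ell^2$ with a locally Lipschitz
right-hand side, and its solutions are unique. On the other hand, for
(\ref{KS}), equation (\ref{Mt}) is $\partial_tS=JS-SJ'$, the linearization of
(\ref{DS}) at $u=0$. The function $\cN(S(t))$ is continuous in $\ell^2$ and
solves (\ref{DS}) at each site, so it solves the equation in $\ell^2$.
We have proved the following.

\medskip\noindent
{\bf (I)} {\it Formula (\ref{N}) defines a mass-preserving bijection
$\cN:\cS\to\cU$ that satisfies (\ref{bilip}) on $\{\mass\le L\}$.
For every $u(0)\in\cU$, the problem (\ref{DS}), (\ref{bc}) has a unique
solution $u\in C^1(\mathbb R;\cU)$, namely}
\begin{equation}
\label{sol}
u(t)=\cN\bigl(U(t)\,S\,U'(t)^\dagger\bigr),\qquad S=\cN^{-1}(u(0)).
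\end{equation}

We note two consequences. First, any two solutions with the same boundary
values and mass at most $L$ satisfy
\[
C^{-1}\|u(0)-\widetilde u(0)\|_2\le\|u(t)-\widetilde u(t)\|_2
\le C\|u(0)-\widetilde u(0)\|_2\qquad\text{for all }t\in\mathbb R .
\]

Second, mass spreads just as it does in the linear equation. By
(\ref{planch}),
\[
\prod_m(1-\sigma|u_{n,m}|^2)
=1-\sigma e_n^\dagger S(1-\sigma S^\dagger P_nS)^{-1}S^\dagger e_n .
\]
Applying this at time $t$, we find that
\[
C^{-1}\|e_n^\dagger U(t)S\|^2\le\sum_m|u_{n,m}(t)|^2\le C\|e_n^\dagger U(t)S\|^2 .
\]
For example, let $b\ne0$ and $g^-=1$, and let the $\mathrm i\beta_n^-$ be
static, independent and identically distributed, with a bounded and compactly
supported density. The Kunz--Souillard theorem~\cite{KS} states that
$\mathbb E\sup_t|U(t)_{n,j}|$ decays exponentially in $|n-j|$. If $u(0)$ has
finite support, then so does $S$. Hence
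$\mathbb E\sup_t\sum_m|u_{n,m}(t)|^2$ decays exponentially in $|n|$.
Thus, Anderson localization holds in the nonlinear lattice for all times and
all amplitudes.

\section{Higher symmetries}

In this section, the boundary values are trivial. In the first two
subsections we drop the reduction and take
$K=\left(\begin{smallmatrix}0&S\\R&0\end{smallmatrix}\right)$, with $(S,R)$ in
the open set $\mathcal O\subset\ell^2\times\ell^2$ where (\ref{pos}) holds for
some $\delta$.

\subsection{Four discrete-time systems}

Let $T$ be the shift $e_j\mapsto e_{j+1}$, and let $h$ be a small parameter.
We put $\widehat M=G^{-1}MG$, where $G$ is one of
\[
G_a=1\oplus(1+hT),\quad G_b=(1+hT)\oplus1,\quad
G_c=1\oplus(1+hT^{-1}),\quad G_d=(1+hT^{-1})\oplus1 .
\]
A hat marks the quantities built from $\widehat M$.

The operator $G_a$ preserves $\Ran(1-\Pi)$. Therefore
$\Pi MG_a\widehat\psi=\Pi G_a\widehat M\widehat\psi=0$, and likewise for
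$\widehat\phi$. Moreover,
\[
(1-\Pi)G_a\widehat\psi=he'_{m+1}+(1+h\widehat\zeta\,)e'_m,\qquad
(1-\Pi)G_a\widehat\phi=-e_n+h\widehat r_{n,m-1}e'_m .
\]
The comparison principle gives the time part of a discrete Lax pair,
\[
G_a\widehat\psi=h\psi_{n,m+1}+\Lambda\psi,\qquad
G_a\widehat\phi=\phi+h\widehat r_{n,m-1}\psi,\qquad
\Lambda:=1+h\widehat\zeta-h\zeta_{n,m+1}.
\]
Take the component $[n]$ of the first relation at $(n+1,m)$ and the component
$[m']$ of the second at $(n,m+1)$. By (\ref{comp}), we obtain

\medskip\noindent
$\bullet$ $a$-map
\begin{equation}
\label{amap}
\begin{gathered}
\widehat q=\Lambda_{n+1,m}q+hq_{n,m+1},\qquad
r=\Lambda\widehat r+h\widehat r_{n,m-1},\\
\Delta_n\Lambda=h(\widehat q\,\widehat r_{n,m-1}-q_{n,m+1}r),\qquad
\lim_{n\to-\infty}\Lambda=1 .
\end{gathered}
\end{equation}

The operator $G_c$ preserves $\Ran\Pi$. In this case,
$(1-\Pi)G_c\widehat\psi=e'_m$ and $(1-\Pi)G_c\widehat\phi=-e_n$, while
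$\Pi MG_c\widehat\psi=h\widehat\kappa e'_{m-1}$ and
$\Pi MG_c\widehat\phi=-h\widehat r\,\widehat\kappa e'_{m-1}$. Hence
\[
G_c\widehat\psi=\psi+h\Xi\psi_{n,m-1},\qquad
G_c\widehat\phi=\phi-h\widehat r\,\Xi\psi_{n,m-1},\qquad
\Xi:=\widehat\kappa/\kappa_{n,m-1}.
\]
The same two components, together with (\ref{rk}), give

\medskip\noindent
$\bullet$ $c$-map
\begin{equation}
\label{cmap}
\begin{gathered}
\widehat q=q+h\Xi_{n+1,m}q_{n,m-1},\qquad
\widehat r=r-h\Xi_{n,m+1}\widehat r_{n,m+1},\\
(1-q_{n,m-1}r_{n,m-1})\Xi_{n+1,m}=(1-\widehat q\,\widehat r\,)\Xi,\qquad
\lim_{n\to-\infty}\Xi=1 .
\end{gathered}
\end{equation}

The $b$-map and the $d$-map are the mirror images of (\ref{amap}) and
(\ref{cmap}). At first order in $h$, these four maps are exactly the
elementary $a$-, $b$-, $c$- and $d$-systems of~\cite{TD}. The
$(2+1)$-dimensional Ablowitz--Ladik lattice is a linear combination of those
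four systems.

\subsection{Expansion in the step size}

Let $\mathcal D$ be the open set of $(q,r)\in\ell^2\times\ell^2$ with
$q_{n,m}r_{n,m}\ne1$ at every site. It is connected, because a complex line
through the origin leaves it only at isolated points. On $\mathcal D$, each of
the four maps can be solved order by order in $h$. Indeed, the coefficient of
$h^k$ in $(\widehat q,\widehat r\,)$ is obtained from the lower ones by shifts,
algebraic operations, and sums and products over a half-line. It is therefore
a holomorphic map from $\mathcal D$ to $\ell^2\times\ell^2$. For each
$\theta\in\{a,b,c,d\}$, the identity of power series
\begin{equation}
\label{gen}
\partial_h(\widehat q,\widehat r\,)
=\sum_{k\ge1}(-h)^{k-1}X_k^\theta(\widehat q,\widehat r\,)
\end{equation}
then defines, recursively, holomorphic vector fields $X^\theta_k$ on
$\mathcal D$ of the same type. The $X_1^\theta$ are the four elementary flows.

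Let us prove that all these fields commute. By (\ref{Gam}), the map
$(S,R)\mapsto(q,r)$ is locally bounded on $\mathcal O$ and has holomorphic
entries, so it is holomorphic. Its linear part at the origin is
$q_{n,m}=S_{n,m}$, $r_{n,m}=R_{m,n}$. Thus, its image contains a neighborhood
of the origin. We also have
\[
\partial_h\widehat M=[\widehat M,G^{-1}\partial_hG]
=\sum_{k\ge1}(-h)^{k-1}[\widehat M,T_k^\theta],
\]
where
\[
T_k^a=0\oplus T^k,\quad T_k^b=T^k\oplus0,\quad
T_k^c=0\oplus T^{-k},\quad T_k^d=T^{-k}\oplus0 .
\]
Comparing with (\ref{gen}) and using induction on $k$, we see that
$X_k^\theta$ is the image of the linear vector field $[M,T_k^\theta]$ at every
point of $\mathcal O$. These linear fields commute, because the operators
$T_k^\theta$ do. Thus, the commutators of the $X_k^\theta$ vanish near the
origin, and hence on all of $\mathcal D$ by analytic continuation. The fields
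are linearly independent, since the linear parts of their $q$-components are
\[
q_{n,m+k},\qquad -q_{n-k,m},\qquad q_{n,m-k},\qquad -q_{n+k,m}.
\]

The DS variables are $u=q\sqrt{\rho/\kappa}$ and $v=r\sqrt{\kappa/\rho}$, where
\[
\rho=\prod_{k<m}(1-q_{n,k}r_{n,k}),\qquad
\kappa=\prod_{j<n}(1-q_{j,m}r_{j,m}).
\]
We take the principal root of each factor. Since $uv=qr$, this substitution is
biholomorphic on the set where no $q_{n,m}r_{n,m}$ lies in $[1,\infty)$, and it
carries the symmetries over to the DS system. For $s\in\mathbb C$, the operators
$sT_k^a-s^*T_k^c$ and $sT_k^b-s^*T_k^d$ are skew-adjoint, so their flows preserve
the form (\ref{KS}) and the set $\cS$. We arrive at the statement conjectured
in~\cite{TD}.

\medskip\noindent
{\bf (II)} {\it The four discrete-time systems generate, through (\ref{gen}),
four infinite families $X_k^a,X_k^b,X_k^c,X_k^d$ $(k\ge1)$ of linearly
independent and mutually commuting symmetries of the $(2+1)$-dimensional
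Ablowitz--Ladik lattice and of the discrete DS system. The combinations
$sX_k^a-s^*X_k^c$ and $sX_k^b-s^*X_k^d$ preserve the reduction $v=\sigma u^*$ and
define global flows on $\cU$.}

\subsection{The real reduction}

For real $a$, $b$ and $u$, system (\ref{DS}) becomes the $(2+1)$-dimensional
modified Volterra lattice. Its relation to Zakharov's discrete modified
Novikov--Veselov hierarchy was asked about in~\cite{TD}. Take $\sigma=1$, $a=0$
and $b=1$, and write $\rho=e^{-2\varphi}$ and $\kappa=e^{-2\chi}$. Then
$A=\alpha=\nu=0$, so (\ref{AB}) gives $\partial_t\chi=\check gu_{n-1,m}u$.
By (\ref{rk}), this means
\[
\partial_t\chi=\sqrt{\bigl(e^{2\varphi_{n-1,m+1}}-e^{2\varphi_{n-1,m}}\bigr)
\bigl(e^{-2\varphi_{n,m}}-e^{-2\varphi_{n,m+1}}\bigr)},\qquad
\Delta_m\varphi=\Delta_n\chi,
\]
where the root has the sign of $u_{n-1,m}u$. This is the first flow of that
hierarchy~\cite[(1.11), (1.12)]{Za}.

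\section{Behavior at large times}

We return to (\ref{KS}) and consider $t\to+\infty$; negative times are treated
in the same way. From now on, $ab\ne0$ and the boundary values are static and
short-range. By this we mean that they do not depend on $t$, that $f^-,g^->0$,
and that
\begin{equation}
\label{short}
\sum_j(1+|j|)\bigl(|f_j^--1|+|g_j^--1|+|\alpha_j^-|+|\beta_j^-|\bigr)<\infty .
\end{equation}
The operators $S$, $K$, $\cB$ and $\Gamma$ refer to time $t=0$. Each object
defined from $J$ has a primed counterpart defined from $J'$.

\subsection{Bound states and asymptotic velocity}

After a diagonal unitary conjugation, $\mathrm iJ$ is a real Jacobi matrix.
Under (\ref{short}), it has finitely many eigenvalues, its eigenvectors decay
exponentially, and the rest of its spectrum is absolutely
continuous~\cite[Ch.~10]{Te}. Let $E$ be the projection onto the span of the
eigenvectors. Put $J_0=-bT-dT^{-1}$. As $J-J_0$ is of trace class, the
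Kato--Rosenblum theorem~\cite[Sec.~XI.3]{RS} shows that the strong limit
$\Omega=\lim_{t\to\infty}U(t)^\dagger e^{tJ_0}$ exists and is an isometry onto
$\Ran(1-E)$.

Let $\hat n$ be multiplication by $n$. The velocity $V=[\hat n,J_0]$ is a bounded
self-adjoint convolution operator without eigenvalues, and
$e^{-tJ_0}\hat ne^{tJ_0}=\hat n+tV$. Thus, $\hat n/t+V$ tends to $V$ in the strong
resolvent sense, and the spectral projections converge strongly. We define
\[
P(\xi)=\Omega\,\mathbf 1(V<\xi)\,\Omega^\dagger,\qquad
P_n(t)=U(t)^\dagger P_nU(t),\qquad \ve_n(t)=U(t)^\dagger e_n .
\]
The projections $P(\xi)$ are strongly continuous and increase from $0$ to $1-E$
over a bounded interval. For $z\in\Ran(1-E)$ and each fixed $\xi$, it follows
that $U(t)^\dagger\mathbf 1(\hat n<\xi t)U(t)z\to P(\xi)z$. Both sides are
increasing families of projections applied to $z$, and the limit is continuous
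in $\xi$. Comparing at the points of a fine finite partition, we see that the
convergence is uniform in $\xi$. Hence
\begin{equation}
\label{vel}
\sup_n\|(P_n(t)-P(n/t))z\|\to0,\qquad \sup_n|\ve_n(t)^\dagger z|\to0
\qquad(z\in\Ran(1-E)).
\end{equation}
The second limit follows from the first, because
$\ve_n\ve_n^\dagger=P_{n+1}(t)-P_n(t)$. For bound states, in contrast,
$\|E\ve_n(t)\|=\|Ee_n\|$ is independent of $t$ and exponentially small in $|n|$.

\subsection{Decomposition into four channels}

By (\ref{sol}), the quantities $\gamma$, $\rho$ and $\kappa$ at time $t$ are the
matrix elements of $1+\Gamma(P_n(t)\oplus P'_m(t))$ between $\ve_n(t)$ and
$\ve'_m(t)$. We split each direction into a point channel $\rp$ and a scattering
channel $\rs$:
\begin{align*}
\ve_n^{\rp}&=E\ve_n(t), & P_n^{\rp}&=P(0)+EP_n(t)E,\\
\ve_n^{\rs}&=(1-E)\ve_n(t), & P_n^{\rs}&=\overline P(n/t),\qquad
\overline P(\xi):=P(\xi)+\mathbf 1(\xi\ge0)E .
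\end{align*}
For $i,j\in\{\rp,\rs\}$, we put $\Gamma^{ij}=\Gamma(P_n^i\oplus P_m'^{\,j})$ and
\begin{equation}
\label{uij}
u^{ij}_{n,m}(t)=\frac{(\ve_n^i)^\dagger\,\Gamma^{ij}\,\ve_m'^{\,j}}
{\sqrt{\rho^{ij}\kappa^{ij}}},
\end{equation}
where
\[
\rho^{\rp j}=1+(\ve_n^{\rp})^\dagger\Gamma^{\rp j}\ve_n^{\rp},\qquad
\kappa^{i\rp}=1+(\ve_m'^{\,\rp})^\dagger\Gamma^{i\rp}\ve_m'^{\,\rp},\qquad
\rho^{\rs j}=\kappa^{i\rs}=1 .
\]
These numbers are real because $\Theta\Gamma^{ij}$ is Hermitian, and they are at
least $\delta$ by (\ref{low}). We claim that
\begin{equation}
\label{dec}
\|u-u^{\rp\rp}-u^{\rp\rs}-u^{\rs\rp}-u^{\rs\rs}\|_2\to0\qquad(t\to\infty).
\end{equation}

First, we reduce the claim to finite rank. We have
$\sum_n\ve_n^i(\ve_n^i)^\dagger\le1$, so
$\sum_n\|K\ve_n^i\|^2\le\|S\|_2^2$, and likewise for the primed vectors.
By (\ref{Gam}) and (\ref{res}), each $u^{ij}$ is therefore a Lipschitz function
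of $S$ on $\{\mass\le L\}$, with values in $\ell^2$, uniformly in $t$. The same
holds for $u$ by (\ref{bilip}). Truncating the singular value expansion of $S$
does not increase its mass. Thus, we may assume that $S=\sX\sY^\dagger$, where
$\sX$ and $\sY$ have finitely many columns.

For $0\le P,P'\le1$, set $p=\sX^\dagger P\sX$, $p'=\sY^\dagger P'\sY$ and
$H=(1-\sigma p'p)^{-1}$. Solving $\Gamma(1+\Pi K)=K$ with $\Pi=P\oplus P'$, we
find the blocks
\[
\Gamma_{12}=\sX H\sY^\dagger,\qquad
\Gamma_{11}=-\sigma\sX Hp'\sX^\dagger,\qquad
\Gamma_{22}=-\sigma\sY pH\sY^\dagger .
\]
The pairs $(p,p')$ fill a compact set, on which $H$ is bounded and Lipschitz.
Introduce the rows $\sX_n=\ve_n^\dagger\sX=\sX_n^{\rp}+\sX_n^{\rs}$, with
$\sX_n^i=(\ve_n^i)^\dagger\sX$, and define $\sY_m^j$ similarly. Then
\begin{equation}
\label{fin}
u=\frac{\sX_nH\sY_m^\dagger}{\sqrt{\rho\kappa}},\qquad
\rho=1-\sigma\sX_nHp'\sX_n^\dagger,\qquad
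\kappa=1-\sigma\sY_mpH\sY_m^\dagger,
\end{equation}
with $P=P_n(t)$ and $P'=P'_m(t)$. The function $u^{ij}$ is given by the same
formulas with $\sX_n^i$, $\sY_m^j$, $P_n^i$ and $P_m'^{\,j}$, except that
$\rho^{\rs j}=\kappa^{i\rs}=1$.

Given $0<\varepsilon<1$, choose $N$ such that
$\sum_{|n|>N}(\|\sX_n^{\rp}\|^2+\|\sY_n^{\rp}\|^2)\le\varepsilon^2$ for all $t$.
Call $|n|\le N$ the zone $\rp$ and $|n|>N$ the zone $\rs$, and do the same for
$m$. By (\ref{vel}) and $EP(\xi)=0$, we have, uniformly in $n$,
\[
\sX_n^{\rs}=o(1),\qquad
p=\sX^\dagger\bigl(EP_n(t)E+P(n/t)\bigr)\sX+o(1).
\]
We distinguish the two zones.
\begin{itemize}
\item In the zone $\rp$, the $\ell^2$ norm of $\sX_n-\sX_n^{\rp}$ is $o(1)$.
Since $n/t\to0$, we also have $p=\sX^\dagger P_n^{\rp}\sX+o(1)$.
\item In the zone $\rs$, the $\ell^2$ norm of $\sX_n-\sX_n^{\rs}$ is at most
$\varepsilon$. Moreover, $p=\sX^\dagger P_n^{\rs}\sX+O(\varepsilon)+o(1)$ and
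$\rho=1+O(\varepsilon)+o(1)$.
\end{itemize}
The constants in $O(\varepsilon)$ do not depend on $N$, and the mirror statements
hold for $m$. By (\ref{fin}), the $\ell^2$ norm of $u-u^{ij}$ on the product of
the zones $i$ and $j$ is $O(\varepsilon)+o(1)$. Each of the other three terms
$u^{kl}$ is bounded by a constant times $\|\sX_n^k\|\,\|\sY_m^l\|$. At least one
of these factors has $\ell^2$ norm $O(\varepsilon)+o(1)$ on the zone in question.
Letting $t\to\infty$ and then $\varepsilon\to0$, we obtain (\ref{dec}).

\subsection{Dromions, guided waves and radiation}

We now identify the four terms. Put $\mathbf E=E\oplus E'$,
$\Pi_0=P(0)\oplus P'(0)$ and
\begin{equation}
\label{Kstar}
K_*=\mathbf E\,\Gamma(\Pi_0)\,\mathbf E .
\end{equation}
The definition (\ref{Gam}) implies
$\Gamma(\Pi_0+\Pi_1)=\Gamma(\Pi_0)(1+\Pi_1\Gamma(\Pi_0))^{-1}$. Taking
$\Pi_1=\mathbf E\Pi\mathbf E$ with $\Pi=P_n(t)\oplus P'_m(t)$, we get
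\[
\mathbf E\,\Gamma^{\rp\rp}\,\mathbf E=K_*(1+\Pi K_*)^{-1}.
\]
The operator $\Theta K_*$ is Hermitian. Since $\Pi_0\mathbf E=0$, (\ref{low})
gives $\re(1+K_*)\ge\delta$. Thus, $u^{\rp\rp}$ is the {\it exact} solution of
(\ref{DS}) that subsection~\ref{s22} assigns to $K_*$. Its tau function
$\det(1+\Pi K_*)$ is a finite determinant of order
$\operatorname{rank}E+\operatorname{rank}E'$. It has the structure of the
multidromion formula in~\cite{TD}, with bound states in place of exponentials.
The solution $u^{\rp\rp}$ is quasi-periodic in $t$ and decays exponentially in
$|n|+|m|$.

Note that $K_*$ is not simply $\mathbf EK\mathbf E$. The waves that escape toward
$-\infty$ change the dromion through $\Pi_0$. They also produce diagonal blocks
in $K_*$, so the boundary values of $u^{\rp\rp}$ need not be those of $u$.

Next, (\ref{Gam}) gives
$|u^{\rp\rs}_{n,m}|\le C\|Ee_n\|\,\|S\ve_m'^{\,\rs}\|$. Since $S$ is compact,
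(\ref{vel}) implies $\sup_m\|S\ve_m'^{\,\rs}\|\to0$. Thus, $u^{\rp\rs}$ is a wave
guided along the $m$-axis: it is exponentially localized in $n$ and tends to zero
uniformly. The term $u^{\rs\rp}$ is its mirror image. The same argument shows that
$u^{\rs\rs}$ tends to zero uniformly.

To describe $u^{\rs\rs}$, let $\cB_{21}(\xi,\eta)$ be the lower left block of
$\cB(\overline P(\xi)\oplus\overline P'(\eta))$. Then
$\Gamma_{12}=S-S\cB_{21}S$, and we define
\begin{equation}
\label{W}
W=\iint \mathrm dP(\xi)\,\bigl[S-S\cB_{21}(\xi,\eta)S\bigr]\,\mathrm dP'(\eta).
\end{equation}
The integral is understood as follows. By (\ref{res}), $\cB_{21}$ is a Lipschitz
function of $\overline P(\xi)S\overline P'(\eta)$. The latter is continuous in
$\ell^2$ apart from jumps at $\xi=0$ and $\eta=0$, and it is constant in each
variable outside a bounded interval. Hence $\cB_{21}$ is a uniform limit of step
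functions on finite partitions into products $I_k\times I'_l$ of intervals. For a
step function with values $\cB_{kl}$, the integral is
\begin{equation}
\label{step}
\sum_{k,l}P(I_k)\,[S-S\cB_{kl}S]\,P'(I'_l).
\end{equation}
Its terms are mutually orthogonal in $\ell^2$, and
$\sum_{k,l}\|P(I_k)S\|_2^2\|SP'(I'_l)\|_2^2\le\|S\|_2^4$. Thus, changing the step
function by at most $\varepsilon$ changes (\ref{step}) by at most
$\varepsilon\|S\|_2^2$. The limit $W$ therefore exists in $\ell^2$.

The same bound applies to $u^{\rs\rs}$, uniformly in $t$. If $\cB_{21}$ is replaced
by a step function, then $U^\dagger u^{\rs\rs}U'$ becomes
\[
\sum_{k,l}U^\dagger\mathbf 1(\hat n/t\in I_k)U\,(1-E)[S-S\cB_{kl}S](1-E')\,
U'^\dagger\mathbf 1(\hat n/t\in I'_l)U' .
\]
By (\ref{vel}), this converges in $\ell^2$ to (\ref{step}). Hence
$\|u^{\rs\rs}-UWU'^\dagger\|_2\to0$, and we can summarize as follows.

\medskip\noindent
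{\bf (III)} {\it Let $ab\ne0$, and let the boundary values be static and
short-range. For every $u(0)\in\cU$,
\[
\bigl\|u(t)-u^{\rp\rp}(t)-u^{\rp\rs}(t)-u^{\rs\rp}(t)
-U(t)WU'(t)^\dagger\bigr\|_2\to0\qquad(t\to\infty).
\]
Here, $u^{\rp\rp}$ is the exact multidromion solution determined by
(\ref{Kstar}), $u^{\rp\rs}$ and $u^{\rs\rp}$ are the guided waves (\ref{uij}), and
the last term is the solution of the linearized equation with data (\ref{W}).
In particular, $\sup_{n,m}|u_{n,m}(t)-u^{\rp\rp}_{n,m}(t)|\to0$.}

\subsection{Asymptotic completeness}

Suppose that $E=E'=0$, as is the case for trivial boundary values. Then only the
radiation remains in (III).

\medskip\noindent
{\bf (IV)} {\it If $J$ and $J'$ have no eigenvalues, then $u(0)\mapsto W$ is a
bijection of $\cU$ onto $\ell^2$. It satisfies $\|W\|_2^2=\mass(u(0))$ and is
bi-Lipschitz on every set of bounded mass.}

\medskip
By (I), it suffices to study $S\mapsto W(S)$. As $u(t)$ tends to zero uniformly,
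$\|W\|_2^2=\lim\|u(t)\|_2^2=\mass(u)$. Also,
$\|W(S)-W(\widetilde S)\|_2=\lim\|u(t)-\widetilde u(t)\|_2$, so (\ref{bilip}) holds
with $W$ in place of $\cN$. Thus, $W$ is injective. Its range is closed: if
$W(S_j)$ converges, then the masses are bounded and $S_j$ converges in $\cS$.
Since $\ell^2$ is connected, it remains to show that the range is open.

Fix $S_0\in\cS$, $L>\mass(S_0)$ and $0<\varepsilon<1$. Because $P(\xi)$ and
$P'(\eta)$ are continuous, there are finite partitions of the line into intervals
$I_k$ and $I'_l$, numbered from left to right, such that
\[
\|P(I_k)S\|_2<\varepsilon,\qquad \|SP'(I'_l)\|_2<\varepsilon
\]
for $S=S_0$. These inequalities and $\mass(S)<L$ persist in a neighborhood of
$S_0$. Let $S$ and $\widetilde S$ lie in it. Put $D=S-\widetilde S$ and
$D^{kl}=P(I_k)DP'(I'_l)$. The operator $\cB_{21}=P'(\eta)\cB_{21}P(\xi)$ is a
bounded Lipschitz function of $P(\xi)SP'(\eta)$. We expand the difference of the
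two products $S\cB_{21}S$ in (\ref{W}) into three terms and estimate each as
after (\ref{step}). This gives
\[
\bigl\|\bigl(W(S)-W(\widetilde S)-D\bigr)^{kl}\bigr\|_2
\le C\varepsilon\sum_{k_1\le k,\;l_1\le l}\|D^{k_1l_1}\|_2 ,
\]
where $C$ depends only on $L$. In the equivalent norm
$\|D\|_*=\max_{k,l}2^{-k-l}\|D^{kl}\|_2$, the map $S\mapsto W(S)-S$ therefore has
Lipschitz constant at most $4C\varepsilon$ near $S_0$. We choose $\varepsilon$ so
that this is at most $1/2$. By the contraction principle, the range of $W$ then
contains a neighborhood of $W(S_0)$. This proves (IV).

\section{Concluding remarks}

The discrete DS system (\ref{DS}) is irrational and strongly nonlocal, yet on its
whole $\ell^2$ phase space it is a linear equation written in other coordinates.
Those coordinates are the entries of a single operator. The time evolution, the
four discrete-time systems and the higher symmetries all act on that operator by
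conjugation. Multidromions turn out to be the only part of a solution that does
not disperse when the boundary values are static and short-range.

Some questions remain. Result (I) allows time-dependent boundary values, but we
have proved (III) and (IV) only for static ones. Moving dromions would need an
analogue of (\ref{vel}) with bound states traveling along several tracks. We give
no rate of convergence in (III), and we expect one to require weighted data.
Finally, line solitons are not square summable. Treating them by the method of
section~2 would require unbounded operators $S$.

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{DS}
A.\ Davey and K.\ Stewartson:
{\em On three-dimensional packets of surface waves},
Proc.\ R.\ Soc.\ Lond.\ A {\bf 338} (1974) 101--110.

\bibitem{BLMP}
M.\ Boiti, J.\ J.-P.\ Leon, L.\ Martina and F.\ Pempinelli:
{\em Scattering of localized solitons in the plane},
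Phys.\ Lett.\ A {\bf 132} (1988) 432--439.

\bibitem{FS}
A.\ S.\ Fokas and P.\ M.\ Santini:
{\em Dromions and a boundary value problem for the Davey--Stewartson 1 equation},
Physica D {\bf 44} (1990) 99--130.

\bibitem{NP}
L.\ P.\ Nizhnik and M.\ D.\ Pochinaiko:
{\em Integration of the nonlinear two-dimensional spatial Schr\"odinger equation
by the inverse-problem method},
Funct.\ Anal.\ Appl.\ {\bf 16} (1982) 66--69.

\bibitem{FSu}
A.\ S.\ Fokas and L.-Y.\ Sung:
{\em On the solvability of the $N$-wave, Davey--Stewartson and
Kadomtsev--Petviashvili equations},
Inverse Probl.\ {\bf 8} (1992) 673--708.

\bibitem{Ni}
L.\ P.\ Nizhnik:
{\em The Cauchy problem for the $(2+1)$ integrable nonlinear Schr\"odinger equation},
arXiv:2305.06182.

\bibitem{Ki}
O.\ M.\ Kiselev:
{\em An asymptotic solution of the Cauchy problem for the Davey--Stewartson-I equation},
Theor.\ Math.\ Phys.\ {\bf 114} (1998) 81--89.

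\bibitem{GHL}
Gegenhasi, X.-B.\ Hu and D.\ Levi:
{\em On a discrete Davey--Stewartson system},
Inverse Probl.\ {\bf 22} (2006) 1677--1688.

\bibitem{GHLT}
Gegenhasi, X.-B.\ Hu, D.\ Levi and S.\ Tsujimoto:
{\em A difference analogue of the Davey--Stewartson system:\ discrete Gram-type
determinant solution and Lax pair},
J.\ Phys.\ A:\ Math.\ Theor.\ {\bf 40} (2007) 12741--12751.

\bibitem{TD}
T.\ Tsuchida and A.\ Dimakis:
{\em On a $(2+1)$-dimensional generalization of the Ablowitz--Ladik lattice and
a discrete Davey--Stewartson system},
J.\ Phys.\ A:\ Math.\ Theor.\ {\bf 44} (2011) 325206, arXiv:1103.4953.

\bibitem{AL}
M.\ J.\ Ablowitz and J.\ F.\ Ladik:
{\em Nonlinear differential--difference equations and Fourier analysis},
J.\ Math.\ Phys.\ {\bf 17} (1976) 1011--1018.

\bibitem{Za}
D.\ Zakharov:
{\em A discrete analogue of the Dirac operator and the discrete modified
Novikov--Veselov hierarchy},
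Int.\ Math.\ Res.\ Not.\ {\bf 2010} 3463--3488; equation numbers refer to
arXiv:0904.3728.

\bibitem{Ts1}
T.\ Tsuchida:
{\em Integrable semi-discretizations of the Davey--Stewartson system and a
$(2+1)$-dimensional Yajima--Oikawa system.\ I}, arXiv:1904.07924.

\bibitem{Ts2}
T.\ Tsuchida:
{\em Integrable semi-discretizations of the Davey--Stewartson system and a
$(2+1)$-dimensional Yajima--Oikawa system.\ II}, arXiv:2007.10382.

\bibitem{ZS}
V.\ E.\ Zakharov and A.\ B.\ Shabat:
{\em A scheme for integrating the nonlinear equations of mathematical physics
by the method of the inverse scattering problem.\ I},
Funct.\ Anal.\ Appl.\ {\bf 8} (1974) 226--235.

\bibitem{Co}
T.\ Constantinescu:
{\it Schur Parameters, Factorization and Dilation Problems}
(Birkh\"auser, Basel, 1996).

\bibitem{Tse}
M.\ C.\ Tseng:
{\em Contractions, matrix parametrizations, and quantum information},
arXiv:quant-ph/0610259.

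\bibitem{Mi}
T.\ Miwa:
{\em On Hirota's difference equations},
Proc.\ Japan Acad.\ A {\bf 58} (1982) 9--12.

\bibitem{Ve}
V.\ E.\ Vekslerchik:
{\em Functional representation of the Ablowitz--Ladik hierarchy.\ II},
J.\ Nonlinear Math.\ Phys.\ {\bf 9} (2002) 157--180.

\bibitem{KS}
H.\ Kunz and B.\ Souillard:
{\em Sur le spectre des op\'erateurs aux diff\'erences finies al\'eatoires},
Commun.\ Math.\ Phys.\ {\bf 78} (1980) 201--246.

\bibitem{Te}
G.\ Teschl:
{\it Jacobi Operators and Completely Integrable Nonlinear Lattices}
(Amer.\ Math.\ Soc., Providence, 2000).

\bibitem{RS}
M.\ Reed and B.\ Simon:
{\it Methods of Modern Mathematical Physics III:\ Scattering Theory}
(Academic Press, New York, 1979).

\end{thebibliography}
\end{document}
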